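\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\PT}{\widetilde{\mathsf{P}}}

\begin{document}

\title{Feedback and Throughput in Slotted Random Access: The Exact Cost of $\alpha$-Perfect Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many broadcast bits are needed to raise the throughput of slotted random access above that of ALOHA. A base station knows which $k$ out of $n$ users are active, and describes a hash function that maps each user to one of $b$ slots. On average, a fraction $\alpha$ of the active users must be alone in their slots. For $b=k$, this is the $\alpha$-perfect hashing problem of Song and Telatar, who obtained upper bounds on the description length. We solve this problem. For $n\geq k^2$ and every $\alpha\in(1/\e,1)$, the minimum expected length is $k\,d(\alpha\|1/\e)+\frac12\log k+O(1)$ bits, where $d$ is the binary divergence. When there are only $m$ potential users per active user, $1/\e$ is replaced by $(1-1/m)^{m-1}$. Expansions of the same precision are obtained for frames with fewer or more than $k$ slots. The leading term does not change if the throughput must be met in every frame, or, when $\log\log n=o(k)$, if common randomness is unavailable.
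\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Suppose that $k$ active users out of a large population share a frame of $k$ slots, and that a packet is received only if no other packet is sent in its slot. Users who pick slots independently achieve the slotted ALOHA throughput of about $1/\e$ \cite{Roberts}. A base station that has detected the active users can remove all collisions by broadcasting a perfect hash function for them. This takes about $\log\e\approx1.44$ bits per active user, and no shorter message is enough \cite{Mehlhorn,FK,KangYu}. The two ends of the tradeoff between feedback and throughput are therefore known.

Song and Telatar \cite{ST} recently formulated the intermediate problem. A hashing scheme is \emph{$\alpha$-perfect} if an expected fraction $\alpha$ of the keys is free of collisions, and $R^\star(\alpha)$ is the least number of bits per key that such a scheme needs. They showed that time sharing between the two ends is suboptimal by proving
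\begin{equation}\label{eq:ST}
R^\star(\alpha)\leq\lambda\left(\log\e-\log\frac{1-\lambda/2}{\alpha-\lambda/2}\right),
\qquad \lambda=\frac{\alpha-1/\e}{1-1/\e},
\end{equation}
for $\alpha\geq1/\e$. Their paper gives no converse, and leaves $R^\star(\alpha)$ undetermined for every $\alpha\in(1/\e,1)$. Two questions arise: $(i)$ what is the exact tradeoff, and $(ii)$ can it be improved by hash functions that load the slots unequally?

\subsection{Contributions}

The first contribution is the exact answer
\[
R^\star(\alpha)=d\!\left(\alpha\,\|\,1/\e\right),\qquad 1/\e\leq\alpha\leq1 .
\]
We determine the optimum length up to an additive constant, and not only its rate. The converse covers all hash functions, and shows that unequal loading gains at most $O(1)$ bits.

The second contribution is the extension to finite populations and to other frame lengths. With fewer slots than active users, it is optimal to keep one active user per slot on average and to send the excess users to a single sacrificed slot. With more slots than active users, equal loading is optimal, and the rate is given by a different formula. Table~\ref{tab:main} lists these results. We also treat fixed-length and deterministic descriptions.

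All converses rest on one relaxation. The requirement that exactly $k$ users be active is replaced by independent activity with a suitable probability. The slots then decouple, and the search over hash functions becomes a one-dimensional problem about the load of a single slot. A local estimate recovers the factor lost in the relaxation, and this gives the logarithmic term.

\begin{table}[t]
\caption{Minimum expected length $L^\star=B+\frac12\log k+O(1)$ for $\alpha$ in the interior of the stated range}
\label{tab:main}
\centering
\begin{tabular}{llll}
\toprule
Frame & Population & Range of $\alpha$ & Leading term $B$\\
\midrule
$b=k$ & $n\geq k^2$ & $(1/\e,\,1)$ & $k\,d(\alpha\|1/\e)$\\
$b=\beta k$, $\beta\leq1$ & $n=mk$, $m\geq3$ & $(\beta a_m,\,\beta)$, $a_m=(1-1/m)^{m-1}$ & $b\,d(\alpha/\beta\,\|\,a_m)$\\
$b=\beta k$, $\beta\geq1$ & $n\geq k^2$ & $(\e^{-1/\beta},\,1)$ & $kR_\beta(\alpha)$, see \eqref{eq:Rbeta}\\
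\bottomrule
\end{tabular}
\end{table}

\subsection{Notation and Organization of the Paper}

We write $\log$ for the binary logarithm, $[n]$ for $\{1,\ldots,n\}$, and
\[
d(u\|v)=u\log\frac uv+(1-u)\log\frac{1-u}{1-v}.
\]
A number $\delta>0$, which keeps the parameters away from the ends of their ranges, is fixed throughout. The positive constants $c$ and $C$ may change from line to line. They, and the constants in $O(\cdot)$, depend only on $\delta$. In particular, they do not depend on $n$. We assume that $k$ exceeds a constant depending only on $\delta$.

Section~\ref{sec:rw} reviews earlier work and Section~\ref{sec:model} gives the model. Section~\ref{sec:main} states the results, Section~\ref{sec:num} evaluates them, and Section~\ref{sec:con} concludes. The proofs are in the appendices.

\section{Related Work}\label{sec:rw}

The space needed for perfect hashing was studied by Mehlhorn \cite{Mehlhorn} and by Fredman and Koml\'os \cite{FK}. Belazzougui, Botelho and Dietzfelbinger \cite{BBD} considered tables with more slots than keys. Kang and Yu \cite{KangYu} used perfect hashing to find the minimum feedback for collision-free scheduling. Groot Koerkamp \emph{et al.} \cite{GK} recently gave tight bounds for tables whose bins hold several keys. In these results no key may be misplaced. Here, a constant fraction of the keys may collide, and the hash function decides which ones.

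The closest work is \cite{ST}, whose model we adopt. Its scheme draws the slots of some keys without replacement and those of the others with replacement. It then simulates the resulting distribution by selecting from a shared list of random hash functions. We also select from a shared list, as in \cite{KangYu,ST}, but we take the first function that meets the throughput target. The new points are the exact cost of this rule and the proof that no scheme does better.

Our probabilistic tools are classical. Occupancy numbers are represented as independent variables conditioned on their sum, as in \cite{Holst}. Exponential tilting is combined with local estimates, as in \cite{BR}. Large deviations for equally likely urns were studied by Dupuis, Nuzman and Whiting \cite{DNW}. A converse for hashing needs bounds that hold uniformly over all choices of urn sizes, and we prove these directly. A redundancy of $\frac12\log k$ is familiar from lossy coding of memoryless sources \cite{ZYW}. Those results do not apply here, since the source is a set and the collision count is not a sum of per-key distortions.

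\section{System Model}\label{sec:model}

There are $n$ users and $b$ slots. A set $A\subset[n]$ of exactly $k$ users is active. Under a hash function $h:[n]\to[b]$, the active user $i$ transmits in slot $h(i)$. The number of successful users is
\[
S(A,h)=\#\left\{j\in[b]:\ |A\cap h^{-1}(j)|=1\right\}.
\]

\begin{definition}
A \emph{scheme} consists of common randomness $Z$, an encoder that maps $(A,Z)$ to a binary string $W$, and a decoder that maps $(W,Z)$ to a hash function $H$. The law of $Z$ does not depend on $A$. For each value of $Z$, the possible strings form a prefix-free set. The scheme is \emph{$\alpha$-perfect} if $\E\,S(A,H)\geq\alpha k$ for every $A$. Its \emph{length} is the maximum over $A$ of the expected length of $W$.
\end{definition}

Let $L^\star(n,k,b,\alpha)$ be the infimum of the lengths of $\alpha$-perfect schemes. It is nondecreasing in $\alpha$. It is also nondecreasing in $n$, because a scheme can be restricted to a smaller population. The quantity introduced in \cite{ST} is
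\[
R^\star(\alpha)=\limsup_{k\to\infty}\ \limsup_{n\to\infty}\ \frac1k L^\star(n,k,k,\alpha).
\]
We write $\beta=b/k$ for the number of slots per active user, and $\tau=\alpha k/b$ for the required fraction of successful slots.

\section{Optimum Hash Functions and Feedback Scaling Laws}\label{sec:main}

\subsection{Frames with at Most $k$ Slots}

For an integer $m\geq3$, put
\[
a_m=\left(1-\frac1m\right)^{m-1}.
\]
This is the probability that exactly one of $m$ users transmits when each does so with probability $1/m$. It decreases from $a_3=4/9$ to $1/\e$, and $a_m=1/\e+O(1/m)$.

\begin{theorem}\label{thm:short}
Let $n=mk$ for an integer $m\geq3$. Suppose that $\delta k\leq b\leq k$ and $a_m+\delta\leq\tau\leq1-\delta$. Then
\[
L^\star(n,k,b,\alpha)=b\,d(\tau\|a_m)+\frac12\log k+O(1).
\]
This length is attained by a scheme for which $S(A,H)\geq\alpha k$ with probability one.
\end{theorem}
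\begin{IEEEproof}
See Appendix~\ref{app:short}.
\end{IEEEproof}

The scheme in Theorem~\ref{thm:short} uses random hash functions that give exactly $m$ users to each of the first $b-1$ slots, and all remaining users to the last slot. For $b=k$ these functions are balanced. For $b<k$, the last slot absorbs the users that the frame cannot serve.

The leading term is the exponent of the event that a fraction $\tau$ of $b$ independent slots succeed, each with probability $a_m$. Slots are in fact dependent, because the total number of active users is fixed. The reason that this does not affect the exponent is as follows. At the best load, a slot contains one active user on average. Hence it also contains one active user on average when it is conditioned to fail. Turning failures into successes therefore leaves the expected total unchanged.

Letting the population grow gives the solution of the problem in \cite{ST}.

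\begin{corollary}\label{cor:main}
Suppose that $\delta k\leq b\leq k$, that $1/\e+\delta\leq\tau\leq1-\delta$, and that $n/k$ exceeds a constant depending only on $\delta$. Then
\begin{equation}\label{eq:cor}
L^\star(n,k,b,\alpha)=b\,d(\tau\|1/\e)+\frac12\log k+O\!\left(1+\frac{k^2}{n}\right).
\end{equation}
Consequently, $R^\star(\alpha)=0$ for $\alpha\leq1/\e$, and
\[
R^\star(\alpha)=\alpha\log(\e\alpha)+(1-\alpha)\log\frac{1-\alpha}{1-1/\e}
\qquad\text{for } 1/\e\leq\alpha\leq1 .
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:short}.
\end{IEEEproof}

The function $R^\star$ has slope zero at $\alpha=1/\e$ and infinite slope at $\alpha=1$. Thus, a gain of $\epsilon$ over ALOHA costs only order $\epsilon^2$ bits per user, while the last collisions are the most expensive to remove. The second-order term also changes at the right end. The classical cost of perfect hashing is $\log(k^k/k!)=k\log\e-\frac12\log k+O(1)$, whereas the coefficient of $\log k$ is $+\frac12$ for every fixed $\alpha\in(1/\e,1)$.

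\subsection{Frames with at Least $k$ Slots}

If $b>k$, it is no longer possible to have one active user per slot on average. The constraint on the total then affects the exponent. Let
\[
\psi(x)=\frac{x(\e^x-1)}{\e^x-x}
\]
be the mean of a Poisson variable with parameter $x$ conditioned to differ from $1$. The variance of this conditioned variable is $x\psi'(x)$, so $\psi'>0$. Also $\psi(0+)=0$ and $\psi(1)=1$. For $\beta\geq1$ and $0<\alpha<1$, there is therefore a unique $x\in(0,1]$ with
\begin{equation}\label{eq:x}
\psi(x)=\frac{1-\alpha}{\beta-\alpha}.
\end{equation}
The right side is the number of colliding users per unsuccessful slot. Define
\begin{equation}\label{eq:Rbeta}
R_\beta(\alpha)=\log(\e\beta)+\alpha\log\frac\alpha\beta
+(\beta-\alpha)\log\frac{1-\alpha/\beta}{\e^x-x}+(1-\alpha)\log x .
\end{equation}

\begin{theorem}\label{thm:long}
Suppose that $n\geq k^2$, $1\leq\beta\leq1/\delta$ and $\e^{-1/\beta}+\delta\leq\alpha\leq1-\delta$. Then
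\[
L^\star(n,k,b,\alpha)=kR_\beta(\alpha)+\frac12\log k+O(1).
\]
This length is attained by a scheme that uses uniformly random hash functions and has $S(A,H)\geq\alpha k$ with probability one.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:long}.
\end{IEEEproof}

For $\beta=1$ we have $x=1$, and \eqref{eq:Rbeta} reduces to $d(\alpha\|1/\e)$. At the ALOHA throughput $\alpha=\e^{-1/\beta}$ we have $x=1/\beta$ and $R_\beta(\alpha)=0$. For $\beta>1$ and $\alpha\to1$, the rate tends to $\log\e+(\beta-1)\log(1-1/\beta)$, the known cost of perfect hashing into $\beta k$ slots \cite{BBD}.

\subsection{Fixed-Length and Deterministic Descriptions}

So far, messages have had variable length and common randomness has been free. The next theorem removes these assumptions. An \emph{$\ell$-bit scheme} is one whose strings all have length $\ell$.

\begin{theorem}\label{thm:fixed}
Assume the hypotheses of Theorem~\ref{thm:short} or Theorem~\ref{thm:long}, and let $B$ be the corresponding leading term, $b\,d(\tau\|a_m)$ or $kR_\beta(\alpha)$.
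\begin{enumerate}
\item Every $\ell$-bit scheme satisfies $\min_A\PP\{S(A,H)\geq\alpha k\}\leq C\,2^{\ell-B}/\sqrt k$.
\item For $0<\epsilon\leq\frac12$, there is an $\ell$-bit scheme with $\PP\{S(A,H)<\alpha k\}\leq\epsilon$ for every $A$ and
\[
\ell\leq B+\tfrac12\log k+\log\ln(1/\epsilon)+O(1).
\]
\item Let $\ell^\star$ be the least $\ell$ for which an $\ell$-bit scheme without common randomness has $S(A,H)\geq\alpha k$ for every $A$. Then
\[
B+\tfrac12\log k-O(1)\leq\ell^\star\leq B+\tfrac32\log k+\log\log n+O(1).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fixed}.
\end{IEEEproof}

The first part is a strong converse: below the optimum rate, the target is met with exponentially small probability. In the third part, some dependence on $n$ is necessary. If $n\geq k\,b^{2^\ell}$, then some $k$ users receive the same slot as each other under each of the $2^\ell$ hash functions, and none of them succeeds when they form the active set.

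\section{Numerical Results}\label{sec:num}

Table~\ref{tab:num} evaluates the rates for $b=k$. The bound \eqref{eq:ST} is close to optimal near the ALOHA throughput. It exceeds the optimum by about ten percent at $\alpha=0.7$, $0.8$ and $0.9$. Serving half of the users takes only $0.052$ bits per user, and serving $90\%$ takes $0.896$ bits. The remaining $10\%$ cost a further $0.547$ bits per user.

The last row shows the saving when a quarter of the population is active. A longer frame also lowers the cost. For $\beta=2$ and $\alpha=0.9$, equation \eqref{eq:x} gives $x\approx0.286$, and the rate is about $0.207$ bits per user.

\begin{table}[t]
\caption{Bits per active user for $b=k$}
\label{tab:num}
\centering
\begin{tabular}{lccccccc}
\toprule
$\alpha$ & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & 0.95 & $\to1$\\
\midrule
Time sharing \cite{ST} & 0.302 & 0.530 & 0.758 & 0.986 & 1.214 & 1.329 & 1.443\\
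Upper bound \eqref{eq:ST} of \cite{ST} & 0.055 & 0.173 & 0.362 & 0.629 & 0.984 & 1.199 & 1.443\\
Optimum, $n/k\to\infty$ & 0.052 & 0.159 & 0.327 & 0.565 & 0.896 & 1.117 & 1.443\\
Optimum, $n=4k$ & 0.018 & 0.092 & 0.227 & 0.432 & 0.731 & 0.936 & 1.245\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:con}

The space needed for $\alpha$-perfect hashing is $d(\alpha\|1/\e)$ bits per key. Equivalently, the feedback needed to reach throughput $\alpha$ is the divergence between $\alpha$ and the throughput available without feedback. We found the optimum length up to an additive constant, also for finite populations and for shorter and longer frames.

We have not determined the constant term. Doing so requires deciding whether a structured list of hash functions can beat an independent list by a constant factor. For perfect hashing, the comparison of such lists is the multiaccess problem of Hajek \cite{Hajek}, where structured lists are known to help for small parameters \cite{KM}.

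\appendices

\section{Local Estimates}\label{app:local}

We use the following standard bound \cite[Lemma~17.5.1]{CT}. If $0<j<N$, $u=j/N$, and $H_2$ is the binary entropy function, then
\begin{equation}\label{eq:binom}
\frac1{\sqrt{8Nu(1-u)}}\leq\binom Nj2^{-NH_2(u)}\leq\frac1{\sqrt{\pi Nu(1-u)}} .
\end{equation}
For nonnegative integer variables $X_1,\ldots,X_b$, write
\[
S=\#\{j:X_j=1\},\qquad T=\sum_jX_j .
\]

\begin{lemma}\label{lem:upper}
Let $X_1,\ldots,X_b$ be independent. Suppose that $N\geq1$ of them satisfy $\PP\{X_j=i\}\geq\gamma>0$ for $i=0,1,2$. Then, for all $t$ and $u$,
\[
\PP\{S=t,\,T=u\}\leq\frac{C_0}{\gamma N},
\]
where $C_0$ is an absolute constant.
\end{lemma}
\begin{IEEEproof}
Generate each of these $N$ variables as follows. With probability $3\gamma$, draw it uniformly from $\{0,1,2\}$, and otherwise draw it from the remaining part of its law. The number $r$ of uniform draws is binomial with parameters $N$ and $3\gamma$.

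Condition on the set of uniform draws and on the values of all other variables. If the uniform draws contain $r_1$ ones and $r_2$ twos, then $(S,T)$ is a fixed translate of $(r_1,r_1+2r_2)$. The event $\{S=t,T=u\}$ therefore determines $(r_1,r_2)$. Its conditional probability is at most the largest trinomial probability $3^{-r}r!/(r_0!\,r_1!\,r_2!)$, where $r_0=r-r_1-r_2$. The maximum occurs when the three counts differ by at most one, and Stirling's formula bounds it by $C_0/(r+1)$. Finally, $\E[1/(r+1)]\leq1/(3\gamma(N+1))$.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
Let $Y_1,\ldots,Y_N$ be independent integer variables with $\E|Y_i|^3\leq\Gamma$, $\PP\{Y_i=2\}\geq\gamma$ and $\PP\{Y_i=3\}\geq\gamma$, where $\gamma>0$. Suppose that $u=\sum_i\E Y_i$ is an integer. Then there are $N_0$ and $c_0>0$, depending only on $\gamma$ and $\Gamma$, such that
\[
\PP\Big\{\sum_iY_i=u\Big\}\geq\frac{c_0}{\sqrt N}\qquad\text{for } N\geq N_0 .
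\]
\end{lemma}
\begin{IEEEproof}
This is the usual proof of the local limit theorem. Let $\chi_i$ be the characteristic function of $Y_i-\E Y_i$, and let $\sigma_i^2$ be its variance. Then $\gamma/2\leq\sigma_i^2\leq\Gamma^{2/3}$. Separating mass $\gamma$ at each of the points $2$ and $3$ gives
\[
|\chi_i(\theta)|\leq1-2\gamma+2\gamma|\cos(\theta/2)|\leq\e^{-c_1\theta^2},\qquad|\theta|\leq\pi,
\]
where $c_1>0$ depends only on $\gamma$. Also $\chi_i(\theta)=1-\sigma_i^2\theta^2/2+O(\Gamma|\theta|^3)$. By Fourier inversion,
\[
\sqrt N\,\PP\Big\{\sum_iY_i=u\Big\}=\frac1{2\pi}\int_{-\pi\sqrt N}^{\pi\sqrt N}\prod_i\chi_i\big(v/\sqrt N\big)\,{\rm d}v .
\]
Put $\sigma^2=N^{-1}\sum_i\sigma_i^2$. The integrand is bounded in modulus by $\e^{-c_1v^2}$. On bounded intervals, its difference from $\e^{-\sigma^2v^2/2}$ tends to zero at a rate depending only on $\gamma$ and $\Gamma$. Hence the left side is $(2\pi\sigma^2)^{-1/2}+o(1)$, uniformly over the admissible laws.
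\end{IEEEproof}

We also record a change of measure. Let $X_1,\ldots,X_b$ be independent, let $w>1$, and put $M_j=1+(w-1)\PP\{X_j=1\}$. Under $\PT$, let the $X_j$ be independent with
\[
\PT\{X_j=i\}=w^{\mathsf 1\{i=1\}}\,\PP\{X_j=i\}/M_j .
\]
Since $M_j\leq w$, we have $\PT\{X_j=i\}\geq\PP\{X_j=i\}/w$. Moreover,
\begin{equation}\label{eq:tilt}
\PP\{S=t,\,T=k\}=w^{-t}\Big(\prod_jM_j\Big)\PT\{S=t,\,T=k\}.
\end{equation}

\section{From Tail Estimates to Description Length}\label{app:reduction}

Let $\mathbf A$ be a uniformly random $k$-subset of $[n]$. We will verify the following two properties for a suitable $B$ and a suitable $w\geq1+c$.
\begin{itemize}
\item[(U)] For every hash function $h$ and every integer $t$,
\[
\PP\{S(\mathbf A,h)=t\}\leq Ck^{-1/2}\,2^{-B}\,w^{\alpha k-t}.
\]
\item[(L)] There is a random hash function $F$ for which $q=\PP\{S(A,F)\geq\alpha k\}$ does not depend on $A$, and $q\geq c\,k^{-1/2}2^{-B}$.
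\end{itemize}

\begin{lemma}\label{lem:reduction}
If {\rm (U)} and {\rm (L)} hold, then $L^\star=B+\frac12\log k+O(1)$. This length is attained by a scheme with $S(A,H)\geq\alpha k$ almost surely.
\end{lemma}
\begin{IEEEproof}
\emph{Achievability.} Let $Z=(F_1,F_2,\ldots)$ consist of independent copies of $F$. The encoder finds the first index $I$ with $S(A,F_I)\geq\alpha k$, and the decoder outputs $F_I$. The index is geometric with mean $1/q$. We describe it by a Golomb code \cite{Golomb}. Put $j=\lceil\log(1/q)\rceil$ and write $I-1=2^jU+V$ with $0\leq V<2^j$. Send $V$ in $j$ bits and $U$ in $U+1$ unary bits. Since $\E U\leq2^{-j}/q\leq1$, the expected length is at most $\log(1/q)+3$. Now apply (L).

\emph{Converse.} For a fixed $h$, put $G_h=(S(\mathbf A,h)-\alpha k)\log w$. Summing the geometric series in (U) gives
\begin{equation}\label{eq:tail}
\PP\{G_h\geq y\}\leq K2^{-y}\quad\text{for all real } y,\qquad K=Ck^{-1/2}2^{-B}.
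\end{equation}
Let $\mathcal E$ be any event determined by $\mathbf A$ with probability $\rho>0$, and put $y_0=\log(K/\rho)$. Then $\PP\{G_h\geq y_0+v\mid\mathcal E\}\leq2^{-v}$, so
\begin{equation}\label{eq:cell}
\E[G_h\mid\mathcal E]\leq y_0+\int_0^\infty2^{-v}\,{\rm d}v=\log(\e K)+\log\frac1\rho .
\end{equation}

Run an $\alpha$-perfect scheme on $\mathbf A$, chosen independently of $Z$. Fix a value of $Z$ and a string. The sets $A$ that are encoded by this string form an event $\mathcal E$, and the decoder outputs a single function $h$ on this event. Apply \eqref{eq:cell}, and average over the string and over $Z$. The left side averages to $(\E S(\mathbf A,H)-\alpha k)\log w\geq0$. The term $\log(1/\rho)$ averages to the conditional entropy $\mathsf H(W|Z)$. Therefore
\[
\mathsf H(W|Z)\geq-\log(\e K)=B+\tfrac12\log k-O(1).
\]
The strings are prefix-free for each value of $Z$, so the length of the scheme is at least $\mathsf H(W|Z)$.
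\end{IEEEproof}

\section{Proofs of Theorem~\ref{thm:short} and Corollary~\ref{cor:main}}\label{app:short}

Put $p=1/m$, $a=a_m$, $B=b\,d(\tau\|a)$, and
\[
w=\frac{\tau(1-a)}{a(1-\tau)},\qquad M=1+(w-1)a=\frac{1-a}{1-\tau}.
\]
The hypotheses give $1+c\leq w\leq C$. Since $\alpha k=\tau b$, direct substitution gives
\begin{equation}\label{eq:MB}
M^bw^{-\alpha k}=2^{-B}.
\end{equation}

Let each user be active independently with probability $p$. Given $h$, let $X_j$ be the number of active users in $h^{-1}(j)$. The $X_j$ are independent binomial variables. Conditionally on $T=k$, the active set has the law of $\mathbf A$. Since $np=k$ and $p\leq1/3$, \eqref{eq:binom} gives
\begin{equation}\label{eq:total}
(8k)^{-1/2}\leq\PP\{T=k\}\leq k^{-1/2}.
\end{equation}

\emph{Property (U).} A slot that is assigned $r$ users succeeds with probability $f(r)=rp(1-p)^{r-1}$. For $r\geq1$, we have $f(r+1)\geq f(r)$ if and only if $r+1\leq m$. Hence $f(r)\leq f(m)=a$ for all $r\geq0$, and $M_j\leq M$ for every slot.

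Call a slot \emph{regular} if its success probability is at least $a-\frac1{10}$. We claim that a regular slot satisfies
\begin{equation}\label{eq:regular}
\PP\{X_j=i\}\geq\tfrac1{64},\qquad i=0,1,2 .
\end{equation}
Let it have $r$ users, and put $y=rp$. As $a>1/\e$, we have $f(r)>\frac14$. Also $r\geq2$, because $f(1)=1/m<a-\frac1{10}$ for all $m\geq3$. The inequalities $f(r)\leq y$ and $f(r)\leq\frac32y\e^{-y}$ give $\frac14<y<3$. Thus
\[
\PP\{X_j=0\}=f(r)\frac{1-p}{y}\geq\frac1{18},\qquad
\PP\{X_j=2\}=f(r)\frac{(r-1)p}{2(1-p)}\geq f(r)\frac y4\geq\frac1{64},
\]
which proves \eqref{eq:regular}.

If at least $b/2$ slots are regular, Lemma~\ref{lem:upper} applies under $\PT$ with $\gamma=1/(64w)$. It gives $\PT\{S=t,T=k\}\leq C/k$. Otherwise, at least $b/2$ slots have
\[
M_j\leq M-\frac{w-1}{10}\leq(1-c)M,
\]
and then $\prod_jM_j\leq(1-c)^{b/2}M^b\leq CM^b/k$. In both cases, \eqref{eq:tilt} yields
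\[
\PP\{S=t,\,T=k\}\leq Ck^{-1}M^bw^{-t}.
\]
Dividing by $\PP\{T=k\}$ and using \eqref{eq:MB} and \eqref{eq:total} proves (U).

\emph{Property (L).} Let $h_0$ assign $m$ users to each of the first $b-1$ slots, and $m(k-b+1)$ users to the last slot. Let $F=h_0\circ\sigma$, where $\sigma$ is a uniform permutation of $[n]$. For every $A$, the set $\sigma(A)$ is uniform. Hence $q=\PP\{S\geq\alpha k\mid T=k\}$, computed for $h_0$.

Put $s=\lceil\alpha k\rceil$ and $r=b-1-s$, so that $r\geq\delta b-2>0$. Let $V$ be binomial with parameters $m$ and $p$, and let $Y$ have the law of $V$ given $V\neq1$. Since $\E V=1$, also $\E Y=1$. The probability that $T=k$ and that exactly $s$ of the first $b-1$ slots succeed is
\begin{equation}\label{eq:split}
\binom{b-1}{s}a^s(1-a)^r\ \PP\{Y_1+\cdots+Y_r+V_1+\cdots+V_{k-b+1}=k-s\},
\end{equation}
where the summands are independent copies of $Y$ and $V$.

There are $k-s\geq\delta k-1$ summands, each with mean one. We have
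\[
\PP\{V=2\}=\frac a2,\qquad\PP\{V=3\}=\frac{a(m-2)}{6(m-1)}\geq\frac a{12},\qquad\E V^3\leq5 .
\]
For $Y$, the two probabilities are larger and $\E Y^3\leq5/(1-a)\leq9$. By Lemma~\ref{lem:lower}, the last factor in \eqref{eq:split} is at least $c/\sqrt k$.

By \eqref{eq:binom}, the product of the other factors is at least
\[
(2b)^{-1/2}\,2^{-(b-1)\,d\left(\frac s{b-1}\|a\right)}\geq c\,k^{-1/2}2^{-B}.
\]
Here we used that $s/(b-1)=\tau+O(1/k)$, and that $d(\cdot\|a)$ has bounded derivative near $\tau$. Dividing \eqref{eq:split} by $\PP\{T=k\}\leq k^{-1/2}$ proves (L). Theorem~\ref{thm:short} now follows from Lemma~\ref{lem:reduction}.

\emph{Proof of Corollary~\ref{cor:main}.} Put $m=\lfloor n/k\rfloor$. By monotonicity in the population size, $L^\star(n,k,b,\alpha)$ lies between its values for populations $mk$ and $(m+1)k$. If $m$ is large in terms of $\delta$, Theorem~\ref{thm:short} applies to both with $\delta/2$ in place of $\delta$. Replacing $a_m$ or $a_{m+1}$ by $1/\e$ changes the leading term by $O(k/m)=O(k^2/n)$. This proves \eqref{eq:cor}, and with it the formula for $R^\star$ on $(1/\e,1)$.

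Monotonicity in $\alpha$ now gives $R^\star(\alpha)=0$ for $\alpha\leq1/\e$, and $R^\star(1)\geq\log\e$. For the matching upper bound at $\alpha=1$, use the scheme of Lemma~\ref{lem:reduction} with uniformly random functions, for which $q=k!/k^k\geq\e^{-k}$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:long}}\label{app:long}

Let $x$ solve \eqref{eq:x}. The right side of \eqref{eq:x} lies in $[\delta^2,1]$, so $c\leq x\leq1$. Put $B=kR_\beta(\alpha)$ and
\[
w=\frac{\tau}{1-\tau}\cdot\frac{\e^x-x}{x}.
\]
For fixed $\beta$, as $\alpha$ increases, $\tau/(1-\tau)$ strictly increases and $x$ does not increase. Since $\e^x/x$ is decreasing on $(0,1]$, $w$ is strictly increasing in $\alpha$. At $\alpha=\e^{-1/\beta}$, we have $x=1/\beta$ and $w=1$. By continuity and compactness, $1+c\leq w\leq C$ on the parameter range of the theorem.

Define
\[
\varphi(y)=\ln\big(1+(w-1)y\e^{-y}\big).
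\]
Then $\e^{x+\varphi(x)}=(\e^x-x)/(1-\tau)$. Substituting this and the definition of $w$ into \eqref{eq:Rbeta} gives
\begin{equation}\label{eq:identity}
\e^{b(x+\varphi(x))}(\e\beta x)^{-k}w^{-\alpha k}=2^{-B}.
\end{equation}

\emph{Property (U).} Fix $h$, and draw $k$ users independently and uniformly from $[n]$. Since $n\geq k^2$, they are distinct with probability at least $1/2$, and in that case they form a uniform $k$-subset. Their slot occupancies are multinomial. They have the same law as independent Poisson variables $X_j$ with means
\[
y_j=bx\,|h^{-1}(j)|/n,\qquad\sum_jy_j=bx,
\]
conditioned on $T=k$. Therefore
\begin{equation}\label{eq:poisson}
\PP\{S(\mathbf A,h)=t\}\leq\frac{2\,\PP\{S=t,\,T=k\}}{\PP\{T=k\}}.
\end{equation}
Using $k!\leq\e\sqrt k\,(k/\e)^k$, we have
\begin{equation}\label{eq:ptotal}
\PP\{T=k\}=\frac{\e^{-bx}(bx)^k}{k!}\geq\frac{\e^{-bx}(\e\beta x)^k}{\e\sqrt k}.
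\end{equation}

In \eqref{eq:tilt} we now have $M_j=\e^{\varphi(y_j)}$. The function $\varphi$ is increasing and strictly concave on $[0,1]$, and strictly decreasing on $[1,\infty)$. Let $\Lambda$ be its tangent line at $x$. As $x\leq1$, this line has nonnegative slope. It follows that $\varphi\leq\Lambda$ on all of $[0,\infty)$. Also $\sum_j\Lambda(y_j)=b\varphi(x)$, because $\sum_jy_j=bx$.

Call slot $j$ \emph{regular} if $x/2\leq y_j\leq2$. Outside this interval there is a gap between $\Lambda$ and $\varphi$:
\[
\Lambda(y)-\varphi(y)\geq
\begin{cases}
\Lambda(x/2)-\varphi(x/2),& y\leq x/2,\\
\varphi(1)-\varphi(2),& y\geq2 .
\end{cases}
\]
Both lower bounds are positive and continuous in $(x,w)$, so they are at least $c$.

If at least $b/2$ slots are not regular, then
\[
\prod_jM_j\leq\e^{b\varphi(x)-cb/2}\leq C\e^{b\varphi(x)}/k .
\]
Otherwise, at least $b/2$ slots take each of the values $0,1,2$ with $\PT$-probability at least $c$. Lemma~\ref{lem:upper} then gives $\PT\{S=t,T=k\}\leq C/k$, and we still have $\prod_jM_j\leq\e^{b\varphi(x)}$. In both cases,
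\[
\PP\{S=t,\,T=k\}\leq Ck^{-1}\e^{b\varphi(x)}w^{-t}.
\]
Together with \eqref{eq:identity}--\eqref{eq:ptotal}, this proves (U).

\emph{Property (L).} Let $F$ be uniform among all functions $[n]\to[b]$. Its restriction to any $A$ is uniform. Put $s=\lceil\alpha k\rceil$ and $\alpha'=s/k$, and let $x'$ solve \eqref{eq:x} with $\alpha'$ in place of $\alpha$. Counting the functions with exactly $s$ singleton fibers gives
\[
q\geq\binom bs\frac{k!}{b^k}\,[z^{k-s}](\e^z-z)^{b-s}
=\binom bs\frac{k!}{b^k}\,\frac{(\e^{x'}-x')^{b-s}}{(x')^{k-s}}\ \PP\Big\{\sum_{i=1}^{b-s}Y_i=k-s\Big\}.
\]
Here $[z^j]$ extracts a coefficient, and the $Y_i$ are independent Poisson variables with parameter $x'$, each conditioned to differ from $1$.

By \eqref{eq:x}, the sum of the $Y_i$ has mean $k-s$. Since $c\leq x'\leq1$ and $\delta k-1\leq b-s\leq k/\delta$, Lemma~\ref{lem:lower} bounds the last probability below by $c/\sqrt k$. Applying \eqref{eq:binom} and $k!\geq\sqrt{2\pi k}\,(k/\e)^k$, and comparing with \eqref{eq:Rbeta}, we obtain
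\[
q\geq c\,k^{-1/2}\,2^{-kR_\beta(\alpha')}.
\]
Since $\psi'>0$, the function $R_\beta(\alpha)$ is continuously differentiable on the compact parameter range obtained by replacing $\delta$ with $\delta/2$. Hence $kR_\beta(\alpha')=B+O(1)$, which proves (L). Lemma~\ref{lem:reduction} completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

Properties (U) and (L) hold under either set of hypotheses.

For the first part, fix a value of $Z$. The decoder has at most $2^\ell$ possible outputs. By \eqref{eq:tail} with $y=0$, each of them meets the target on $\mathbf A$ with probability at most $Ck^{-1/2}2^{-B}$. Take a union bound and average over $Z$. The minimum over $A$ is at most the resulting average.

For the second part, let $Z$ consist of $J=\lceil q^{-1}\ln(1/\epsilon)\rceil$ independent copies of $F$. The encoder names a copy that meets the target, if there is one. This takes $\lceil\log J\rceil$ bits. For each $A$, it fails with probability $(1-q)^J\leq\epsilon$. The stated bound on $\ell$ follows from (L).

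For the third part, the lower bound follows from the first part. For the upper bound, take $\epsilon=n^{-k}$ in the second part. There are fewer than $n^k$ active sets, so some value of $Z$ succeeds for all of them. Fix this value, and note that $\log\ln(1/\epsilon)=\log k+\log\log n+O(1)$. \hfill$\blacksquare$

\end{document}
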